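# Discrete convexity and base polytopes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper describes the polytopes in the unimodular classes of discrete convexity of Danilov and Koshevoy [DK], and proves that all of them have unimodular triangulations.

Let $\mathcal R$ be a unimodular system, and let $\mathcal Pt(\mathcal R,\mathbb Z)$ be the class of integer polytopes whose edges are parallel to vectors of $\mathcal R$. For polytopes, the main result of [DK] says that this class is stable under summation and satisfies
$$(P+Q)(\mathbb Z)=P(\mathbb Z)+Q(\mathbb Z).\tag{1}$$
Conversely, a class of integer polytopes with these two properties, stable under integer translations, reflection and faces, lies in some $\mathcal Pt(\mathcal R,\mathbb Z)$. Other proofs of (1) are due to Howard, Baldwin–Klemperer, Tran–Yu and Murota–Tamura; see [MT].

The model case is the system $\mathbb A_n$. Its polytopes are the g-polymatroids or, in other coordinates, the base polytopes (generalized permutohedra). Many unimodular systems do not embed in any $\mathbb A_n$, and this raises two questions.

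1) Do the other systems give polytopes that cannot be built from base polytopes?

2) Can (1) be strengthened to the existence of unimodular triangulations?

The answer to the first question is negative. Theorem 1 shows that **every polytope of $\mathcal Pt(\mathcal R,\mathbb Z)$ is a Minkowski sum of integer base polytopes**, each taken in its own coordinates. These coordinates depend only on $\mathcal R$. The same holds for discretely convex functions, with infimal convolution in place of the sum.

The answer to the second is positive. Theorem 2 shows that **every polytope of $\mathcal Pt(\mathcal R,\mathbb Z)$, and every Cayley sum of such polytopes, has a regular unimodular triangulation**. Equality (1) is a consequence of the case of two Cayley summands.

The closest earlier results concern subsystems of $\mathbb A_n$. Padrol, Pilaud and Poullot [PPP] found the facets of the cone of $\mathcal R$-polytopes for such systems. Poullot [P] proved that this cone is generated by segments and triangles when the underlying graph has no $K_4$. Backman and Liu [BL] constructed regular unimodular triangulations of integer base polytopes, and their theorem is an ingredient of our Theorem 2. For the dual classes, where the facet normals form a unimodular system, such triangulations were already known [HPPS]. Gijswijt and Regts [GR] proved the integer Carathéodory property for polymatroid base polytopes, for polyhedra given by totally unimodular matrices, and for their projections. We obtain it for all integer $\mathcal R$-polyhedra, bounded or not.

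Section 2 studies flats of small dimension. In Section 3 we find the graphic subsystems of $\mathcal R$ that carry the summands. Sections 4 and 5 contain the two theorems. Section 6 deals with the more general pure systems of [DK], for which the decomposition fails and the triangulation problem is only partly solved.

**Notations.** As in [DK], $M$ is a free Abelian group of finite rank, $V=M\otimes\mathbb R$, and $P(\mathbb Z)=P\cap M$. We write $Tan(X)=\mathbb R(X-X)$. A subgroup $S\subset M$ is *pure* if $S=(\mathbb RS)(\mathbb Z)$.

A finite set $\mathcal R\subset M$ is *unimodular* if each of its subsets generates a pure subgroup. We assume that $\mathcal R\neq\emptyset$, $0\notin\mathcal R$ and $\mathcal R=-\mathcal R$. Elements of $\mathcal R$ are *roots*, and subspaces spanned by roots are *flats*. A polyhedron is an *$\mathcal R$-polyhedron* if $Tan(F)$ is a flat for each face $F$. For a polytope this means that all edges are parallel to roots.

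## 2. Flats of small dimension

We use two immediate consequences of the definition.

First, if $r$ is a root, the non-zero images of the roots in $M/\mathbb Zr$ form a unimodular system.

Second, two independent roots $a,b$ are a basis of the lattice in their plane. Hence the only other possible roots in this plane are $\pm(a+b)$ and $\pm(a-b)$. Both pairs cannot occur, since they generate a subgroup of index 2.

**Definition.** A two-dimensional flat with three pairs of roots is an *$\mathbb A_2$-flat*. A three-dimensional flat whose roots are exactly the differences of four points is an *$\mathbb A_3$-flat*. Two integer points are *adjacent* if their difference is a root, and *close* if they are adjacent or equal.

Three pairwise adjacent points are affinely independent, and their tangent space is an $\mathbb A_2$-flat. Every $\mathbb A_2$-flat arises in this way, and it determines the triple up to translation and the reflection $x\mapsto -x$. An $\mathbb A_3$-flat contains exactly four $\mathbb A_2$-flats, one for each face of its tetrahedron.

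**Lemma 1.** *Let $a,b,c$ be pairwise adjacent. A point $w$ of their affine span which is close to all three is one of them.*

Proof. Take $a=0$. The roots in the plane are $\pm b,\pm c,\pm(b-c)$. The points $-b$ and $c-b$ are not close to $b$, and the points $-c$ and $b-c$ are not close to $c$. This leaves $0,b,c$. $\Box$

**Lemma 2.** *Let $a,b,c$ be pairwise adjacent, let $T=Tan\{a,b,c\}$, and let $X\supset T$ be a three-dimensional flat.*

*a) At most three pairs of roots of $X$ lie outside $T$.*

*b) If there are three, then the roots of $X$ are the differences of $a,b,c$ and a fourth point $w$. In particular, $X$ is an $\mathbb A_3$-flat.*

*c) If there are fewer, then some root of $T$ lies in no other $\mathbb A_2$-flat contained in $X$.*

Proof. Let $\varphi:X(\mathbb Z)\to\mathbb Z$ be a surjection with kernel $T(\mathbb Z)$. By unimodularity, $\varphi(r)=\pm1$ for each root $r\in X\setminus T$. Let $B$ be the set of roots of $X$ with $\varphi(r)=1$.

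Take distinct $r,r'\in B$. Modulo $r$, the flat $X$ becomes a plane which already contains three pairs of roots coming from $T$. So $r'$ is congruent modulo $r$ to a root of $T$, and this root must be $r'-r$. Thus the points of $B$ are pairwise adjacent. They lie in a plane, so Lemma 1 gives $|B|\le3$.

If $|B|=3$, then one of $B$ and $-B$ has the form $\{w-a,w-b,w-c\}$. This proves b).

An $\mathbb A_2$-flat in $X$ other than $T$, which contains a root $e\in T$, contains two elements of $B$ with difference $\pm e$. If $|B|\le2$, this can happen for at most one pair $\pm e$. This proves c). $\Box$

**Lemma 3.** *Let $T_1,\dots,T_k$ be the $\mathbb A_2$-flats containing a root $e$. Choose a root $a_i\ne\pm e$ in each $T_i$. Then $e,a_1,\dots,a_k$ are linearly independent.*

Proof. Otherwise, after renumbering, $a_1,\dots,a_s$ form a minimal dependent set modulo $e$. Since the planes $T_i$ are distinct, $s\ge3$. Factor out $a_4,\dots,a_s$. The images of $T_1,T_2,T_3$ are then three distinct $\mathbb A_2$-flats with a common root, and they lie in a three-dimensional flat. The second and the third supply four pairs of roots outside the first. This contradicts Lemma 2a). $\Box$

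## 3. Graphic subsystems

**Definition.** A *frame* is an affinely independent set $W\subset M$ such that the group $\mathbb Z(W-W)$ is pure. A set of roots is *graphic* if it is contained in $W-W$ for some frame $W$. A *base polytope* is a polytope whose edges are parallel to differences of points of one frame.

For a frame $W=\{v_0,\dots,v_n\}$, the map $v_i-v_j\mapsto e_i-e_j$ identifies the lattice $Tan(W)(\mathbb Z)$ with $\{x\in\mathbb Z^{n+1}:\sum x_i=0\}$. Up to translation, it turns the base polytopes of $W$ into the usual ones, given by submodular functions [DK, Example 13].

The next lemma is the key to the paper.

**Lemma 4.** *Let $v_0,\dots,v_n$, $n\ge2$, be affinely independent integer points. Suppose that $v_0,v_1,v_2$ are pairwise adjacent, and that each later point is adjacent to at least three earlier ones. If a point $w$ of their affine span is close to $v_0,v_1,v_2$, then $w$ is one of the $v_i$.*

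Proof. We use induction on $n$, for all unimodular systems at once. The case $n=2$ is Lemma 1.

Let $n\ge3$ and $w=\sum\lambda_iv_i$, where $\sum\lambda_i=1$. Put $\lambda'=(\lambda_0,\dots,\lambda_{n-1})$, and let $\varepsilon_0,\dots,\varepsilon_{n-1}$ be the unit vectors of $\mathbb R^n$.

Let $v_j$ be adjacent to $v_n$, and factor out the root $v_n-v_j$. The images of $v_0,\dots,v_{n-1}$ and $w$ satisfy the hypotheses of the lemma. The image of $w$ has barycentric coordinates $\lambda'+\lambda_n\varepsilon_j$. By induction, this is a unit vector.

Thus there are three distinct indices $i,j,k$ such that
$$\lambda'+\lambda_n\varepsilon_i,\qquad\lambda'+\lambda_n\varepsilon_j,\qquad\lambda'+\lambda_n\varepsilon_k$$
are unit vectors. If $\lambda_n=0$, we are done. Otherwise, comparing the first two vectors leaves two possibilities.

- $\lambda_n=1$ and $\lambda'+\varepsilon_i=\varepsilon_i$. Then $w=v_n$.
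- $\lambda_n=-1$ and $\lambda'-\varepsilon_i=\varepsilon_j$. Comparing the first and third vectors gives also $\lambda'-\varepsilon_i=\varepsilon_k$, which is impossible. $\Box$

**Definition.** Two $\mathbb A_2$-flats are *linked* if they lie in a common $\mathbb A_3$-flat. A *cluster* is a class of the equivalence relation generated by linking. For a cluster $C$, let $\mathcal R(C)$ be the set of roots which lie in members of $C$.

Different clusters may have roots in common.

**Proposition 1.** *For every cluster $C$, the set $\mathcal R(C)$ is graphic.*

Proof. This is clear if $C$ has one member. Otherwise, list the $\mathbb A_3$-flats containing members of $C$ as $X_1,\dots,X_s$, so that each $X_i$ with $i>1$ shares an $\mathbb A_2$-flat with an earlier one. We construct quadruples $K_1,\dots,K_s\subset M$ such that:

- the roots of $X_i$ are the differences of points of $K_i$;
- each $K_i$ with $i>1$ shares three points with an earlier quadruple;
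- the set $W_i=K_1\cup\dots\cup K_i$ is affinely independent.

The quadruple $K_1$ exists by the definition of an $\mathbb A_3$-flat. Let $i>1$, and let $X_i$ share the $\mathbb A_2$-flat $T$ with $X_j$, $j<i$. Then $T=Tan\{a,b,c\}$ for some $a,b,c\in K_j$. Lemma 2b) provides a point $w$ for $X_i$, and we put $K_i=\{a,b,c,w\}$. If $w$ is outside the affine span of $W_{i-1}$, then $W_i$ is affinely independent.

Suppose that $w$ lies in this span. The quadruples $K_1,\dots,K_{i-1}$ are connected through common triples. So they can be listed again, starting from $K_j$, in such a way that each shares three points with an earlier one. List the points of $W_{i-1}$ in order of first appearance, starting with $a,b,c$. Lemma 4 applies to this list and gives $w\in W_{i-1}$. Hence $W_i=W_{i-1}$.

Finally, $\mathcal R(C)\subset W_s-W_s$. The group $\mathbb Z(W_s-W_s)$ is generated by roots, so it is pure. $\Box$

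## 4. Decomposition of $\mathcal R$-polytopes

It costs nothing to treat functions together with polytopes.

**Definition.** Let $f:V\to\mathbb R\cup\{+\infty\}$ be a polyhedral convex function with non-empty bounded domain. It is *$\mathcal R$-convex* if, for each $p\in V^*$, the minimizers of $f-p$ form an $\mathcal R$-polytope. It is *integer* if all these polytopes are integer.

Let $\mathcal R_1,\dots,\mathcal R_m$ be the list of all pairs $\{\pm e\}\subset\mathcal R$ and all sets $\mathcal R(C)$. By Proposition 1 they are graphic.

**Theorem 1.** *Let $\mathcal R$ be a unimodular system.*

*a) Every $\mathcal R$-polytope is a sum $P_1+\dots+P_m$, where $P_j$ is an $\mathcal R_j$-polytope and hence a base polytope. If the polytope is integer, the $P_j$ can be taken integer. Thus*
$$\mathcal Pt(\mathcal R,\mathbb Z)=\mathcal Pt(\mathcal R_1,\mathbb Z)+\dots+\mathcal Pt(\mathcal R_m,\mathbb Z).$$

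*b) Every $\mathcal R$-convex function $f$ is an infimal convolution*
$$f(x)=\min\{f_1(x_1)+\dots+f_m(x_m):\ x_1+\dots+x_m=x\}$$
*of $\mathcal R_j$-convex functions $f_j$. If $f$ is integer, the $f_j$ can be taken integer.*

For the proof we pass to the conjugate function $h(p)=\max_x(p(x)-f(x))$. Conjugation turns infimal convolution into addition. The minimizers of $f-p$ form the subdifferential of $h$ at $p$. Hence $f$ is $\mathcal R$-convex exactly when $h$ is affine on the chambers of a finite arrangement $\mathcal A$ of hyperplanes of the form $p(e)=\mathrm{const}$, $e\in\mathcal R$. It is integer exactly when the gradients of $h$ on the chambers lie in $M$.

If $f$ is the indicator function of a polytope, then $h$ is its support function. In this case we take all hyperplanes of $\mathcal A$ to pass through $0$.

**Weights.** We recall the standard description of such functions by edge lengths; for polytopes see the appendix of [PRW]. Cells of $\mathcal A$ of codimension 1 and 2 are called *walls* and *ridges*. The *flat of a cell* is the subspace of $V$ orthogonal to it. A *weight* $\ell$ assigns a real number to each wall. For a hyperplane $H$ orthogonal to a root, $\ell_H$ denotes the restriction of $\ell$ to the walls in $H$. We put $\ell_H=0$ if $H\notin\mathcal A$.

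Let $h$ be continuous and affine on the chambers. When we cross a wall $\omega\subset\{p(e)=\gamma\}$ in the direction of increasing $p(e)$, the affine expression for $h$ increases by $\ell(\omega)(p(e)-\gamma)$ for some number $\ell(\omega)$. This defines the weight of $h$, which determines $h$ up to an affine function. The function is convex if and only if $\ell\ge0$. Its gradients on the chambers are congruent modulo $M$ if and only if $\ell$ is integer.

A weight comes from a function if and only if these increments sum to zero around each ridge. Indeed, the complement of the cells of codimension at least 3 is simply connected. At a ridge $\rho$ with flat $T$, the condition takes one of two forms.

(B1) If $T$ is not an $\mathbb A_2$-flat, then for both hyperplanes $H$ through $\rho$, the weight $\ell_H$ is the same on the two sides of $\rho$.

(B2) Let $T$ have the roots $\pm a,\pm b,\pm c$, with $a+b+c=0$. Let $H_a,H_b,H_c$ be the hyperplanes through $\rho$ orthogonal to them. Consider the increments of $\ell_{H_a},\ell_{H_b},\ell_{H_c}$ across $\rho$, in the directions of increasing $p(b),p(c),p(a)$ respectively. These three increments are equal.

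To see (B2), note that with increments $\delta_a,\delta_b,\delta_c$ the gradient changes around $\rho$ by $\pm(\delta_aa+\delta_bb+\delta_cc)$. We fix a labelling $a,b,c$ for each $\mathbb A_2$-flat and call the common value the *step* $\delta(\rho)$. Steps were used for graphical zonotopes in [P].

**Lemma 5.** *Let $\ell$ satisfy (B1) and (B2). Let $\rho,\rho'$ be ridges with the same affine span $L$, whose flat $T$ is an $\mathbb A_2$-flat. Suppose they are separated in $L$ by a cell $\sigma$ of codimension 3 whose flat $X$ is not an $\mathbb A_3$-flat. Then $\delta(\rho)=\delta(\rho')$.*

Proof. By Lemma 2, some root $a\in T$ lies in no other $\mathbb A_2$-flat of $X$. Let $H\supset L$ be the hyperplane orthogonal to $a$. If $H\notin\mathcal A$, both steps vanish.

Otherwise take a small ball in $H$ centred at a point of $\sigma$. A ridge which meets the ball has a flat containing $a$ and contained in $X$. If the ridge is not in $L$, this flat is not an $\mathbb A_2$-flat. By (B1), $\ell_H$ is constant on each of the two halves into which $L$ cuts the ball. Both steps are equal to the difference of these two constants, taken in the same order. $\Box$

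Proof of Theorem 1. Let $\ell\ge0$ be the weight of $h$. We split it first on each hyperplane separately.

Fix $H\in\mathcal A$, orthogonal to a root $e$, and take $T_i$ and $a_i$ as in Lemma 3. By that lemma, the map
$$H\to\mathbb R^k,\qquad p\mapsto(t_1,\dots,t_k)=(p(a_1),\dots,p(a_k))$$
is surjective. The ridges in $H$ with flat $T_i$ lie in the subspaces $t_i=\gamma$, where $\gamma$ runs over a finite set $\Gamma_i$. By (B1), $\ell_H$ does not change across any other ridge. So we may regard $\ell_H$ as a function on $I_1\times\dots\times I_k$, where $I_i$ is the set of intervals of $\mathbb R\setminus\Gamma_i$.

Let $T_i$ and $T_j$ belong to different clusters. Then $T_i+T_j$ is not an $\mathbb A_3$-flat. The increment of $\ell_H$ across $t_i=\gamma$ is a step, up to a sign depending only on $i$. Move along $t_i=\gamma$ and cross $t_j=\gamma'\in\Gamma_j$ at a generic point. We cross a cell with flat $T_i+T_j$, so by Lemma 5 the increment does not change. Therefore the increments of $\ell_H$ in the variable $t_i$ depend only on the variables from the cluster of $T_i$.

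It follows that $\ell_H$ is a sum of functions of disjoint groups of variables, one group for each cluster. Normalize each of these functions to have minimum $0$. We obtain
$$\ell_H=\mu_H+\sum_C\ell_H^C,\tag{2}$$
where $\mu_H$ is a constant and $\ell^C_H\ge0$ depends only on the $t_i$ with $T_i\in C$. In particular, $\ell_H^C=0$ if $e\notin\mathcal R(C)$.

The groups of variables range independently, so all the $\ell_H^C$ vanish simultaneously at some point. Hence $\mu_H=\min\ell_H\ge0$. Varying one group at a time from this point, we see that all terms of (2) are integer if $\ell$ is.

Now fix $C$ and let $H$ vary. The functions $\ell_H^C$ form a weight $\ell^C\ge0$. Across a ridge whose flat belongs to $C$, it has the same increments as $\ell$. Across any other ridge, its increments are zero. So $\ell^C$ satisfies (B1) and (B2), and it is the weight of a convex function $h_C$. This function bends only along hyperplanes orthogonal to roots of $\mathcal R(C)$. We choose it to vanish on some chamber.

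For each pair $\pm e$, put
$$h_e(p)=\sum_H\mu_H\max(0,\,p(e)-\gamma_H),$$
where the sum is over the hyperplanes $H=\{p(e)=\gamma_H\}$ of $\mathcal A$. By (2), the difference $h-\sum h_C-\sum h_e$ has weight zero, so it is affine. Add it to one of the summands.

We have written $h=h_1+\dots+h_m$, where $h_j$ is conjugate to an $\mathcal R_j$-convex function. If $f$ is integer, all the $h_j$ have integer gradients. This proves b). If $h$ is a support function, the $h_j$ are positively homogeneous, so they are support functions too. This proves a). $\Box$

**Corollary 1.** *Every Minkowski indecomposable $\mathcal R$-polytope is a base polytope.* $\Box$

**Remark.** In the integer case of b), the minimum is attained at integer points $x_j$ whenever $x$ is an integer point of the domain. Indeed, choose $p$ such that $x$ minimizes $f-p$, and apply (1) to the polytopes of minimizers of the $f_j-p$.

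In the coordinates of its frame, $f_j$ restricts to an M-convex function on the lattice [M, Chapter 6]. In the language of [BK], every concave valuation of a unimodular demand type is thus an aggregate of valuations, each of which is strong substitutes in a suitable basis.

**Example 1.** Suppose that $\mathcal R$ has no $\mathbb A_3$-flat. Then each cluster is a single $\mathbb A_2$-flat. An integer polygon in such a flat is a sum of unit segments and unit triangles: subtract $|\delta|$ copies of the appropriate triangle, and a zonotope remains. So $\mathcal Pt(\mathcal R,\mathbb Z)$ is generated by points, unit segments and unit triangles. This extends the corresponding result of [P] from graphs to all unimodular systems.

For the maximal system $\mathbb D(K_{3,3})$ of [DK, Example 7], we get 9 segments and 12 triangles. The system $\mathbb E_5$ has no $\mathbb A_2$-flats, and we recover the observation of [DK, Example 10] that its polytopes are zonotopes. $\Box$

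## 5. Unimodular triangulations

A simplex is *unimodular* if its vertices form a frame. A subdivision of an integer polytope $P$ is *regular* if it is obtained by lifting $P(\mathbb Z)$ with some height function and projecting the lower faces. The *Cayley sum* of polytopes $P_1,\dots,P_k$ is
$$P_1*\dots*P_k=\mathrm{co}\Big(\bigcup_jP_j\times\{\varepsilon_j\}\Big)\subset V\times\mathbb R^k,$$
where the $\varepsilon_j$ are the unit vectors.

We use three published facts. For the last two, see [DRS, Sections 2.3 and 6.2].

- Every integer base polytope has a regular unimodular triangulation [BL].
- For height functions $\eta,\eta'$ and small $t>0$, the subdivision given by $\eta+t\eta'$ is obtained by subdividing each cell of $\eta$ according to $\eta'$.
- Every full-dimensional simplex spanned by vertices of a product of two unimodular simplices is unimodular.

The statement about Cayley sums in the next lemma is indicated in a remark of [BL], and its proof follows their method.

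**Lemma 6.** *Let $P_1,\dots,P_k$ be integer polytopes having regular unimodular triangulations. Suppose that the group $\sum_jTan(F_j)(\mathbb Z)$ is pure for any faces $F_j$ of $P_j$. Then $P_1*\dots*P_k$ has a regular unimodular triangulation. If $k=2$, so does $P_1+P_2$.*

Proof. For each tuple of faces whose tangent spaces are not independent, fix a non-trivial relation $\sum u_j=0$ with $u_j\in Tan(F_j)$. Choose $p_1,\dots,p_k\in V^*$ so that $\sum p_j(u_j)\ne0$ for each of these finitely many relations.

Give the point $(x,\varepsilon_j)$ the height $p_j(x)$. A maximal cell has the form $F_1*\dots*F_k$, where $F_j$ is the face of $P_j$ minimizing $p_j-q$, for a common $q\in V^*$. Any relation $\sum u_j=0$ with $u_j\in Tan(F_j)$ then gives $\sum p_j(u_j)=\sum q(u_j)=0$. So the spaces $Tan(F_j)$ are independent.

Let $\eta_j$ induce a unimodular triangulation of $P_j$, and pass to the heights $p_j+t\eta_j$ with $t>0$ small. By independence, arbitrary affine functions on the $F_j$ extend to one affine function on $F_1*\dots*F_k$. Hence this cell is cut into the simplices $S_1*\dots*S_k$, where $S_j$ is a maximal simplex of the triangulation of $F_j$.

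The edges of $S_j$ generate $Tan(F_j)(\mathbb Z)$, and the sum of these groups is pure. The edges between different layers project onto the vectors $\varepsilon_i-\varepsilon_j$, which generate the sum-zero sublattice of $\mathbb Z^k$. So $S_1*\dots*S_k$ is unimodular.

Now let $k=2$. Let $g_j$ be the convex function on $P_j$ defined by the heights $p_j+t\eta_j$, and let $g$ be the infimal convolution of $g_1$ and $g_2$. The minimizers of $g-q$ form the sum $S_1+S_2$, where $S_j$ is the set of minimizers of $g_j-q$. Here $S_1*S_2$ is a simplex of the triangulation just constructed. Since it is unimodular, $S_1+S_2$ is isomorphic, together with its lattice, to a product of two unimodular simplices. A small generic perturbation of the values of $g$ at the integer points triangulates all these products, and the resulting triangulation is unimodular. $\Box$

**Theorem 2.** *Let $\mathcal R$ be a finite symmetric set of primitive vectors in $M$. The following are equivalent:*

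*a) $\mathcal R$ is unimodular;*

*b) for every $k\ge1$ and all $P_1,\dots,P_k\in\mathcal Pt(\mathcal R,\mathbb Z)$, the Cayley sum $P_1*\dots*P_k$ has a regular unimodular triangulation.*

*In particular, for unimodular $\mathcal R$, every integer $\mathcal R$-polytope has such a triangulation.*

Proof. Assume a). The purity hypothesis of Lemma 6 holds for any integer $\mathcal R$-polytopes, because the groups involved are generated by roots. By Theorem 1, an integer $\mathcal R$-polytope is a sum of integer base polytopes which are themselves $\mathcal R$-polytopes. Each summand has a regular unimodular triangulation by [BL]. Adding the summands one at a time and applying Lemma 6, we get b) for $k=1$. One more application of Lemma 6 gives b) for all $k$.

If a) fails, some linearly independent $r_1,\dots,r_k\in\mathcal R$ generate a subgroup which is not pure. Then $[0,r_1]*\dots*[0,r_k]$ is a non-unimodular simplex whose only integer points are its vertices. So b) fails. $\Box$

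If $S$ is a unimodular simplex and $n$ is a positive integer, every integer point of $nS$ is a sum of $n$ vertices of $S$. Applied to the simplices of a Cayley sum, this gives the following sharpening of (1).

**Corollary 2.** *Let $\mathcal R$ be unimodular, let $P_1,\dots,P_k\in\mathcal Pt(\mathcal R,\mathbb Z)$, and let $n_1,\dots,n_k$ be positive integers. Every integer point of $\sum n_jP_j$ is a sum of integer points, $n_j$ of them from $P_j$, among which at most $\dim V+k$ are distinct.* $\Box$

**Corollary 3.** *Let $\mathcal R$ be unimodular, and let $P$ be an integer $\mathcal R$-polyhedron, possibly unbounded. Then $P$ is a union of unimodular simplices. Hence every integer point of $nP$ is a combination of affinely independent integer points of $P$, with non-negative integer coefficients summing to $n$.*

Proof. Suppose first that $P$ contains no line. We show by induction on $\dim P$ that $P$ is a union of integer $\mathcal R$-polytopes. If $P$ is unbounded, it has an unbounded edge, so some root $r$ is a direction of recession. Any $x\in P$ can be written as $y+tr$, with $t\ge0$ and $y$ in a proper face. By induction, $y$ lies in an integer $\mathcal R$-polytope $Q\subset P$. Then $x\in Q+[0,\lceil t\rceil r]\subset P$.

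In general, the lineality space $L$ of $P$ is a flat. Split $M=L(\mathbb Z)\oplus M'$. Then $P=L\times P'$, where $P'$ contains no line and is an integer polyhedron for the image $\mathcal R'$ of $\mathcal R$ in $M'$. So $P$ is a union of products of unit cubes with integer $\mathcal R'$-polytopes. The edge directions of these products form a unimodular system.

In both cases it remains to apply Theorem 2. $\Box$

We have not extended Theorem 1 itself to unbounded polyhedra.

## 6. Pure systems

A *pure system* is a collection $\mathcal U$ of rational subspaces such that $F(\mathbb Z)+G(\mathbb Z)$ is pure for all $F,G\in\mathcal U$. A *$\mathcal U$-polytope* is a polytope whose faces have their tangent spaces in $\mathcal U$. By [DK, Theorem 2], equality (1) still holds for integer $\mathcal U$-polytopes. Theorem 1, however, does not extend to them.

**Example 2.** Consider the pyramid over a three-dimensional cube,
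$$K=\{x\in\mathbb R^4:\ 0\le x_i\le x_0\le1,\ i=1,2,3\}.$$
It belongs to the class of discrete convexity dual to $\mathbb A_4$ [DK, Example 4]. Like every pyramid, it is Minkowski indecomposable. Its edges $(1,0,0,0)$, $(1,1,1,0)$, $(1,1,0,1)$, $(1,0,1,1)$ generate a subgroup of index 2. So $K$ is not a base polytope, and therefore not a sum of base polytopes. $\Box$

For triangulations we have the following reduction.

**Proposition 2.** *Let $\mathcal U$ be a pure system. An integer $\mathcal U$-polytope $P$ has a regular unimodular triangulation in each of the following cases:*

*a) $P$ is a sum of two integer polytopes which have such triangulations;*

*b) some integer linear functional maps $P$ onto a segment of length 1, and the two extreme faces have such triangulations.*

*In particular, every $\mathcal U$-polytope with $0/1$ vertices has one.*

Proof. a) Let $P=P_1+P_2$, and let $F_1$ be a face of $P_1$. A generic functional in the normal cone of $F_1$ selects a face $F_2$ of $P_2$ with $Tan(F_2)\subset Tan(F_1)$. Then $Tan(F_1)=Tan(F_1+F_2)\in\mathcal U$. So both summands are $\mathcal U$-polytopes, and Lemma 6 applies.

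b) Here $P$ is isomorphic to the Cayley sum of the two faces, translated into the kernel of the functional. Lemma 6 applies again.

The last assertion follows from b) by induction on the dimension. $\Box$

Whether every integer polytope of every pure system has a unimodular triangulation remains open. By Theorem 2 and [HPPS], this is true for the pure systems associated with unimodular systems and for their duals.
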